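\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

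\title[Sharp Central Limit Theorems for Finitary Factors]{Sharp Central Limit Theorems for\\ Finitary Factors of iid Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the moments of the coding radius and the regularity of the observable that guarantee Gaussian fluctuations in a finitary factor of an iid field on $\Z^d$. Suppose that the coding radius has a finite moment of order $s$, that the variations of the observable satisfy $\sum_k k^p\delta_k<\infty$, and put $\gamma=\min\{p+1,d\}\min\{s,d\}/d$. The Central Limit Theorem and the convergence to a Brownian sheet hold when $\gamma\ge d/2$, and can fail whenever $\gamma<d/2$. On cubes of side $n$, the Kolmogorov distance to the normal law with the same variance is $O(n^{d/2-\gamma})$, and this exponent is optimal. In particular, finite expected coding volume gives the Berry--Esseen rate $n^{-d/2}$ for every regular observable with positive asymptotic variance.
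\end{abstract}

\maketitle

\section{Introduction}

A stationary random field is expected to obey the Central Limit Theorem (CLT) when distant regions depend weakly on each other. Criteria of this kind have been formulated through mixing coefficients~\cite{Bol82}, through conditional expectations~\cite{CDM25,Ded98} and, for functions of an iid field, through the effect of resampling one coordinate~\cite{EVW13,Gir}.

For a finitary factor of an iid field there is a more geometric measure of dependence. This is the coding radius $R$, the random distance up to which the input must be read in order to produce one output symbol. Limit theorems under assumptions on $R$ go back to Denker and Keane~\cite{DK79,DK80} in dimension one. Brice\~no, Kosloff and Paviato~\cite{BKP26} recently treated $\Z^d$. For a $p$-regular observable with $p\ge d-1$, and assuming $\E[R^s]<\infty$, they proved the CLT when $s>2d+d^2/(p+1)$ and its functional form when $s>2d^2+d^2/(p+1)$. They also obtained the rate $\max\{n^{-d/2+\eps},n^{-1}\}$, for values of $p$ and $s$ that tend to infinity as $\eps\to0$.

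Other general criteria lead to smaller exponents for local observables. The $L^1$ condition of Cuny, Dedecker and Merlev\`ede~\cite[Theorem~1]{CDM25} for bounded adapted fields corresponds to $s=d$. For $d=1$, Jirak~\cite{Jir16,Jir26} proved the optimal rate $n^{-1/2}$ for very general functions of iid sequences. If the coefficients in his sharp criterion~\cite[Theorem~2.2]{Jir26} are estimated by the tail of $R$, it applies for $s>9/2$.

In this paper we find the exact range of $(p,s)$, in every dimension. It is described by the single exponent $\gamma=\min\{p+1,d\}\min\{s,d\}/d$. We prove:
\begin{itemize}
\item The CLT for $\gamma\ge d/2$, see Theorem~\ref{thm:CLT}. For local observables this only asks for $\E[R^{d/2}]<\infty$.
\item Convergence to a Brownian sheet under the same condition, see Theorem~\ref{thm:FCLT}.
\item The rate $n^{d/2-\gamma}$ in the CLT, see Theorem~\ref{thm:rates}. This is the classical rate $n^{-d/2}$ as soon as $p\ge d-1$ and $\E[R^d]<\infty$.
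\item The optimality of the threshold and of the exponent in the rate, for all $p$ and $s$, see Theorem~\ref{thm:sharp}.
\end{itemize}

The gain comes from a property of finitary maps that dependence coefficients do not record: the input in a box tells us whether that box suffices to compute the output. Hence the error made in a local approximation is dominated by another \emph{local} function, whose sums are concentrated in their turn. This gives a moment inequality that improves itself. For the rates, we interpolate between local approximations and use the expansion of Stein~\cite{Ste72} and Tikhomirov~\cite{Tik80} at each dyadic scale, together with concentration on intervals of random length, an idea of Chen and Shao~\cite{CS04}. In dimension one, conditionally independent blocks, dyadic approximations and smoothing by a distant block are used in~\cite{Jir16,Jir26}.

Many lattice models are known to be finitary factors of iid fields~\cite{BS99,Fai26,HS22,Spi20}, and Subsection~\ref{subsec:statmech} lists the consequences for them. Section~\ref{sec:results} contains the definitions and statements, and Section~\ref{sec:proofs} the proofs.

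The exponent $d/2$ has appeared before in a different problem. Harvey and Peres~\cite{HP11} for $d=1$, and Gabor~\cite{Gab25} in general, showed that a finitary map with $\E[R^{d/2}]<\infty$ between iid processes of equal entropy preserves the informational variance. For concentration inequalities under moment conditions on $R$, see~\cite{CGT26}.

\section{Results}\label{sec:results}

Let $d\ge1$, let $\mathsf A$ be a finite alphabet, and let $X\subseteq \mathsf A^{\Z^d}$ be a subshift, with shifts $(T^ix)_j=x_{i+j}$ and an invariant Borel probability measure $\mu$. We write $B_k=\{i\in\Z^d:\|i\|_\infty\le k\}$, and $\mathbf e=(1,0,\dots,0)\in\Z^d$. A function is \emph{local} if it depends on finitely many coordinates. The letters $C$ and $c$ stand for positive constants that may change from line to line.

\subsection{Setup}

\subsubsection{Regular Functions}

For $v\in C(X)$ and $k\ge0$, put
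\[
\delta_k(v)=\sup\{|v(x)-v(x')|: x|_{B_k}=x'|_{B_k}\},
\]
and let $\delta_{-1}(v)=\max v-\min v$. We use the regularity classes of~\cite{BKP26}, extended to negative exponents.

\begin{defin}
For $p>-1$, we call $v\in C(X)$ \emph{$p$-regular} if $\sum_{k\ge1}k^p\delta_k(v)<\infty$.
\end{defin}

The $(d-1)$-regular functions are usually just called regular. Local and H\"older functions are $p$-regular for all $p$.

\subsubsection{Finitary Coding}

Let $\Lambda$ be a standard Borel space, let $\P$ be the law of an iid field on $\Lambda^{\Z^d}$, with expectation $\E$, and let $S^i$ denote the shifts on $\Lambda^{\Z^d}$. We assume throughout that $\mu$ is a \emph{finitary factor of an iid system} (ffiid). That is, there are a measurable shift-invariant set $Y$ with $\P(Y)=1$, and measurable maps $\pi\colon Y\to X$ and $R\colon Y\to\Z_{\ge0}$, such that:
\begin{enumerate}[(I)]
\item $\pi_*\P=\mu$, and $\pi\circ S^i=T^i\circ\pi$ for all $i\in\Z^d$;
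\item $(\pi y)_{\mathbf 0}=(\pi y')_{\mathbf 0}$ for all $y,y'\in Y$ that agree on $B_{R(y)}$.
\end{enumerate}
The function $R$ is a \emph{coding radius} of $\pi$.

\subsection{Main Results}

For $p>-1$ and $s>0$, define
\begin{equation}\label{eq:gamma}
\gamma(p,s)=\frac{\min\{p+1,d\}\,\min\{s,d\}}{d}\in(0,d].
\end{equation}
Recall that a sequence of finite sets $\Gamma_n\subset\Z^d$ is \emph{F\o lner} if $|\Gamma_n\cap(\Gamma_n-j)|/|\Gamma_n|\to1$ for all $j\in\Z^d$.

\begin{thm}[CLT]\label{thm:CLT}
Let $v$ be $p$-regular with $\E_\mu[v]=0$, let $\E[R^s]<\infty$, and suppose that $\gamma(p,s)\ge d/2$. Then the series
\[
\sigma_v^2=\sum_{i\in\Z^d}\E_\mu[v\,(v\circ T^i)]
\]
converges absolutely, and $\sigma_v^2\ge0$. If $\sigma_v^2>0$, then along every F\o lner sequence
\[
|\Gamma_n|^{-1/2}\sum_{i\in\Gamma_n}v\circ T^i\longrightarrow\mathcal N(0,\sigma_v^2)\qquad\text{in distribution.}
\]
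\end{thm}

Let $\lambda$ be Lebesgue measure. For $t\in[0,1]^d$, write $[0,nt]=\prod_{k=1}^d[0,nt_k]$ and
\[
W_{n,t}(v)=\sum_{i\in\{1,\dots,n\}^d}\lambda\big([0,nt]\cap(i+(-1,0]^d)\big)\,v\circ T^i.
\]
Let $W$ be the standard Brownian sheet, the continuous centred Gaussian field on $[0,1]^d$ with $\E[W_tW_{t'}]=\prod_k\min\{t_k,t_k'\}$.

\begin{thm}[Convergence to Brownian Sheet]\label{thm:FCLT}
Under the assumptions of Theorem~\ref{thm:CLT}, if $\sigma_v^2>0$, then $n^{-d/2}W_n(v)$ converges weakly to $\sigma_vW$ in $C([0,1]^d)$.
\end{thm}

For the remaining statements we take $\Gamma_n=\{0,\dots,n-1\}^d$. Let $\Phi$ be the standard normal distribution function and, for $\sigma>0$, set
\[
\cK_n(\sigma)=\sup_{t\in\R}\bigg|\mu\bigg(n^{-d/2}\sum_{i\in\Gamma_n}v\circ T^i\le t\bigg)-\Phi(t/\sigma)\bigg|.
\]
We denote by $\sigma_{v,n}^2$ the variance of $n^{-d/2}\sum_{i\in\Gamma_n}v\circ T^i$.

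\begin{thm}[Rates in the CLT]\label{thm:rates}
Let $v$ be $p$-regular with $\E_\mu[v]=0$, let $\E[R^s]<\infty$, and suppose that $\gamma=\gamma(p,s)>d/2$ and $\sigma_v^2>0$. Then there is $C>0$ such that
\begin{equation}\label{eq:rate_exact}
\cK_n(\sigma_{v,n})\le Cn^{d/2-\gamma}
\end{equation}
whenever $\sigma_{v,n}>0$, which is the case for all large $n$. Moreover, for all $n\ge1$,
\begin{equation}\label{eq:rate_limit}
\cK_n(\sigma_v)\le C\max\{n^{d/2-\gamma},n^{-1}\}.
\end{equation}
\end{thm}

\begin{thm}[Optimality]\label{thm:sharp}
Let $p>-1$, $s>0$ and $\gamma=\gamma(p,s)$. In each of the following cases there are an ffiid with $\E[R^s]<\infty$ and a $p$-regular $v$ with $\E_\mu[v]=0$ that have the stated property.
\begin{enumerate}[(i)]
\item If $\gamma<d/2$: no affine normalisation of the sums $\sum_{i\in\Gamma_n}v\circ T^i$ converges in distribution to $\mathcal N(0,1)$.
\item If $d/2\le\gamma<\gamma'<d$: we have $\sigma_v^2>0$ and $\limsup_{n}n^{\gamma'-d/2}\inf_{\sigma>0}\cK_n(\sigma)>0$.
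\end{enumerate}
\end{thm}

\begin{remark}
The boundary of the region $\gamma\ge d/2$ has two corners. The CLT and its functional form hold when
\begin{enumerate}[(i)]
\item $v$ is $(d-1)$-regular and $\E[R^{d/2}]<\infty$; or
\item $v$ is $(d/2-1)$-regular and $\E[R^d]<\infty$.
\end{enumerate}
For the functions in (i), the results of~\cite{BKP26} require $s>3d$ for the CLT and $s>2d^2+d$ for its functional form. The hypotheses of each of the three main theorems of~\cite{BKP26} imply $\gamma=d$, so any one of them already gives all our conclusions, with the rate $n^{-d/2}$ in~\eqref{eq:rate_exact}.
\end{remark}

\begin{remark}
Let $\mu$ be the uniform measure on $\{-1,1\}^{\Z^d}$. The sums of $v(x)=x_{\mathbf 0}$ have atoms of mass of order $n^{-d/2}$, so~\eqref{eq:rate_exact} is optimal for $\gamma=d$ too. For $v(x)=x_{\mathbf 0}+x_{\mathbf e}$ we have $\sigma_v^2=4$ and $\sigma_{v,n}^2=4-2/n$. By~\eqref{eq:rate_exact}, $\cK_n(\sigma_v)$ is then of exact order $n^{-1}$ when $d\ge3$. Thus the term $n^{-1}$ cannot be dropped from~\eqref{eq:rate_limit}. In dimension three, \eqref{eq:rate_limit} gives this order for $p=3/2$ and $s=3$, to be compared with $p>16$ in~\cite{BKP26}.
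\end{remark}

\subsection{Applications to Statistical Mechanics}\label{subsec:statmech}

Taking $s=d$ in the theorems gives the following.

\begin{cor}\label{cor:volume}
Suppose that $\E[R^d]<\infty$, and let $v$ be $(d/2-1)$-regular with $\E_\mu[v]=0$ and $\sigma_v^2>0$. Then the CLT along F\o lner sequences and the convergence to a Brownian sheet hold. If $v$ is $(d-1)$-regular, then also $\cK_n(\sigma_{v,n})=O(n^{-d/2})$.
\end{cor}

Here are some models to which our results apply.
\begin{enumerate}
\item \emph{Strong spatial mixing.} By~\cite[Theorem~1.1]{Spi20}, a shift-invariant Markov random field on $\Z^d$, $d\ge2$, with exponential strong spatial mixing is an ffiid whose coding radius has exponential tails. So Corollary~\ref{cor:volume} covers the Ising model, proper colourings and the hard-core model in the regimes listed in~\cite[Section~2.3]{BKP26}.
\item \emph{Random-cluster and Potts models.} The subcritical random-cluster model with cluster weight at least one, and the subcritical ferromagnetic Potts model, have codings with exponential tails~\cite{HS22}. Corollary~\ref{cor:volume} applies again.
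\item \emph{Polynomial tails.} Codings with polynomial tails are constructed for long-range Ising models in~\cite{Fai26}. For regular observables, a bound $\P(R>t)=O(t^{-r})$ gives both limit theorems if $r>d/2$, and the rate $n^{-d/2}$ if $r>d$.
\end{enumerate}

Theorem~\ref{thm:CLT} also gives an obstruction to efficient coding.

\begin{cor}
If some local function $v$ has $\sum_i|\operatorname{Cov}_\mu(v,v\circ T^i)|=\infty$, then every finitary coding of $\mu$ from an iid field has $\E[R^{d/2}]=\infty$.
\end{cor}

This applies to the critical Ising model in dimension $d\ge2$, whose susceptibility is infinite~\cite{Sim80}. For that model, van den Berg and Steif~\cite{BS99} showed that $\E[R^d]=\infty$.

\section{Proofs}\label{sec:proofs}

With $f=v\circ\pi$, the fields $\{v\circ T^i\}$ and $\{f\circ S^i\}$ have the same law, so we work on $\Lambda^{\Z^d}$. For $Q\subseteq\Z^d$, let $\F_Q$ be the $\sigma$-algebra generated by the coordinates in $Q$. The letter $A$ always denotes a finite subset of $\Z^d$, and
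\[
\Sigma_A(g)=\sum_{i\in A}g\circ S^i.
\]
Inequalities between random variables are meant almost surely.

\subsection{Oscillations on Random Fields}

Let $\G_l=\F_{B_{2^l}}$ for $l\ge0$, and let $\G_{-1}$ be trivial. For a bounded measurable $g$, let $g_l^+$ and $g_l^-$ be the essential supremum and infimum of $g$ over the coordinates outside $B_{2^l}$ (over all coordinates if $l=-1$). By Fubini's theorem, these are the least $\G_l$-measurable majorant and the greatest $\G_l$-measurable minorant of $g$. Therefore
\[
\osc_l(g)=g_l^+-g_l^-
\]
is $\G_l$-measurable and non-increasing in $l$.

\begin{defin}
A bounded measurable function $f$ is \emph{of oscillation class $\gamma$} if
\[
\sum_{l\ge-1}2^{\gamma l}\,\E[\osc_l(f)]<\infty.
\]
\end{defin}

\begin{prop}\label{prop:class}
If $v$ is $p$-regular and $\E[R^s]<\infty$, then $f=v\circ\pi$ is of oscillation class $\gamma(p,s)$.
\end{prop}

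\begin{proof}
Lowering $p$ and $s$ if necessary, we may assume that $p+1\le d$ and $s\le d$. Then $\gamma=(p+1)s/d\le\min\{p+1,s\}$. Write $\delta_k=\delta_k(v)$ and
\[
R^{(k)}=k+\max_{i\in B_k}R\circ S^i,\qquad k\ge0.
\]
If $R^{(k)}(y)\le2^l$, then all $y'\in Y$ that agree with $y$ on $B_{2^l}$ have the same image on $B_k$. Hence $\osc_l(f)\le\delta_k$ on $\{R^{(k)}\le 2^l\}$. Since $R^{(k)}$ increases with $k$ and $\delta_k\to0$, we get for $l\ge0$
\[
\osc_l(f)\le\sum_{k\ge0}(\delta_{k-1}-\delta_k)\1\{R^{(k)}>2^l\}.
\]
By Jensen's inequality,
\[
\sum_{l\ge0}2^{\gamma l}\,\P(R^{(k)}>2^l)\le C\,\E\big[(R^{(k)})^\gamma\big]\le Ck^\gamma+C\big(|B_k|\,\E[R^s]\big)^{\gamma/s}\le C(k+1)^{p+1}.
\]
Finally, $\sum_{k\ge0}(\delta_{k-1}-\delta_k)(k+1)^{p+1}=\sum_{k\ge0}\big((k+1)^{p+1}-k^{p+1}\big)\delta_{k-1}$ is finite because $v$ is $p$-regular.
\end{proof}

From here to the end of Subsection~\ref{subsec:rates}, we fix a mean-zero function $f$ of oscillation class $\gamma\in[d/2,d]$. We discard the case $f=0$ and rescale so that $\osc_{-1}(f)=1$. Constants may depend on $f$, $d$, $\gamma$ and the exponents in each statement. Put
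\[
\eta_l=\osc_l(f),\qquad\beta_l=\E[\eta_l],
\]
so that $\beta_l\le C2^{-\gamma l}$. Consider the convex set
\[
\cC=\{g:\ \E[g]=0\text{ and }\osc_l(g)\le\eta_l\text{ for all }l\ge-1\}.
\]
Let $\cC_L$ consist of its $\G_L$-measurable elements, with $\cC_\infty=\cC$. For $g\in\cC$, write $g_l=\E[g\mid\G_l]$, so that $g_{-1}=0$. We interpolate by
\[
g_\tau=g_l+(\tau-l)(g_{l+1}-g_l),\qquad\tau\in[l,l+1],
\]
and set $g_\infty=g$. For $g\in\cC$ and $-1\le l\le\tau\le\infty$, with $l$ an integer, we have
\begin{equation}\label{eq:closure}
g_\tau\in\cC_{\lceil\tau\rceil},\qquad|g_\tau-g_l|\le\eta_l,\qquad\eta_l-\beta_l\in\cC_l.
\end{equation}
The first two claims hold because $g_j^-\le g_\tau\le g_j^+$ for $j\le\tau$, while $\osc_j(g_\tau)=0$ for $j\ge\tau$. The third holds because $0\le\eta_l\le\eta_j$ for $j\le l$.

We shall use twice the following decomposition around a site $i$. For $-1<\tau<\infty$ and $m=2^{\lceil\tau\rceil}$, let
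\begin{equation}\label{eq:ZUU}
Z=\Sigma_A(g_\tau),\qquad U=\Sigma_{A\cap(i+B_{2m})}(g_\tau),\qquad U'=\Sigma_{A\cap(i+B_{4m})}(g_\tau).
\end{equation}
Then $Z-U$ is independent of $\F_{i+B_m}$. Also, $U$ is $\F_{i+B_{3m}}$-measurable, and $Z-U'$ is independent of $\F_{i+B_{3m}}$.

\subsection{Bounds for Moments and Covariances}

The next lemma is the main estimate. It says that, on average over $l$, weighting by $\eta_l$ does not change the order of magnitude of a sum over a box of radius about $2^l$.

\begin{lem}\label{lem:weighted}
Let $1\le a<q$ and $0<\alpha\le\min\{\gamma,ad/2\}$. Suppose that $0\le L\le\infty$ and $M\ge1$ satisfy $\|\Sigma_A(g)\|_q\le M|A|^{1/2}$ for all $g\in\cC_L$ and all $A$. For $N\ge1$, let
\[
P_l=\sup\big\{\E\big[\eta_l\,|\Sigma_A(g)|^a\big]:\ g\in\cC_L,\ A\subseteq B_{2^{l+3}},\ |A|\le N\big\}.
\]
Then $\sum_{-1\le l<L}P_l\le CM^aN^{a/2-\alpha/d}$, where $C$ does not depend on $L$, $M$ or $N$.
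\end{lem}

\begin{proof}
Fix $l<L$, and $g$ and $A$ as in the definition of $P_l$. Assign to each $i\in A$ the largest $j\in\{0,\dots,l\}$ with $\|i\|_\infty>2^{j+1}$, or $j=-1$ if there is none. This partitions $A$ into sets $A_j\subseteq B_{2^{j+3}}$, $-1\le j\le l$. By~\eqref{eq:closure},
\[
|\Sigma_{A_j}(g)|\le H_j:=|\Sigma_{A_j}(g_j)|+\Sigma_{A_j}(\eta_j).
\]
The variable $H_j$ is independent of $\G_j$, since for $j\ge0$ the set $A_j+B_{2^j}$ does not meet $B_{2^j}$.

Both $g_j$ and $\eta_j-\beta_j$ belong to $\cC_L$, and $|A_j|^{1/2}\beta_j\le C$ because $\gamma\ge d/2$. Using also $|A_j|\le\min\{C2^{jd},N\}$, we find
\[
\|H_j\|_q\le2M|A_j|^{1/2}+|A_j|\beta_j\le CM|A_j|^{1/2}\le CM\,2^{j\alpha/a}N^{1/2-\alpha/(ad)}.
\]
H\"older's inequality, the bound $\eta_l\le\eta_j$, and independence give
\[
\E[\eta_lH_j^a]^{1/a}\le\beta_l^{1/a-1/q}\,\E[\eta_jH_j^q]^{1/q}=\beta_l^{1/a-1/q}\beta_j^{1/q}\|H_j\|_q.
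\]
Let $w_j=2^{\alpha j}\beta_j$, which is summable, and $\kappa=\alpha(1/a-1/q)>0$. Then
\[
\beta_l^{1/a-1/q}\beta_j^{1/q}2^{j\alpha/a}=2^{-\kappa(l-j)}w_l^{1/a-1/q}w_j^{1/q}\le2^{-\kappa(l-j)}(w_l+w_j)^{1/a}.
\]
We sum over $j$ by Minkowski's inequality for the measure $\eta_l\diff\P$, and then apply Jensen's inequality. This yields
\[
P_l\le CM^aN^{a/2-\alpha/d}\sum_{j=-1}^l2^{-\kappa(l-j)}(w_l+w_j).
\]
Summing over $l$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:moments}
For every $q\in[1,\infty)$ there is $C>0$ such that $\|\Sigma_A(g)\|_q\le C|A|^{1/2}$ for all $g\in\cC$ and all $A$.
\end{prop}

\begin{proof}
We may take $q\ge4$ even. Fix $L<\infty$, and let $M\ge1$ be the least constant for which the hypothesis of Lemma~\ref{lem:weighted} holds. It is finite: splitting $A$ into residue classes modulo $2^{L+1}+1$ writes $\Sigma_A(g)$ as a bounded number of sums of independent centred variables of modulus at most one. We bound $M$ independently of $L$, and the result follows because $g_L\to g$ in $L^q$.

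Let $g\in\cC_L$, $-1\le l<L$ and $\tau\in(l,l+1)$. With $Z=\Sigma_A(g_\tau)$,
\[
\partial_\tau\E[Z^q]=q\sum_{i\in A}\E\big[\Delta^{(i)}Z^{q-1}\big],\qquad\Delta^{(i)}=(g_{l+1}-g_l)\circ S^i.
\]
Fix $i$ and use~\eqref{eq:ZUU}, where now $4m=2^{l+3}$. We have $\E[\Delta^{(i)}(Z-U)^{q-1}]=0$ and
\[
|Z^{q-1}-(Z-U)^{q-1}|\le C\big(|U|\,|Z-U'|^{q-2}+|U|^{q-1}+|U'|^{q-1}\big).
\]
Moreover $|\Delta^{(i)}|\le\eta_l\circ S^i$, the variable $Z-U'$ is independent of $(\eta_l\circ S^i,U)$, and $\|Z-U'\|_q\le M|A|^{1/2}$. Thus
\[
\big|\E[\Delta^{(i)}Z^{q-1}]\big|\le CM^{q-2}|A|^{q/2-1}\,\E\big[(\eta_l\circ S^i)|U|\big]+C\,\E\big[(\eta_l\circ S^i)(|U|^{q-1}+|U'|^{q-1})\big].
\]
Translate $i$ to the origin and integrate over $\tau\in(-1,L)$. Apply Lemma~\ref{lem:weighted} with $\alpha=d/2$ and $N=|A|$, once for $a=1$ and once for $a=q-1$. Each $i$ then contributes at most $CM^{q-1}|A|^{q/2-1}$, so that
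\[
\E[\Sigma_A(g)^q]\le CM^{q-1}|A|^{q/2}.
\]
By minimality, $M^q\le\max\{1,CM^{q-1}\}$. Hence $M\le\max\{1,C\}$.
\end{proof}

From now on, $a=2\gamma/d\in[1,2]$. Taking suprema over $g\in\cC$ and $A\subseteq B_{2^{l+3}}$, define
\[
b_l=\sup\E\big[\eta_l|\Sigma_A(g)|\big],\qquad e_l=2^{\gamma l}\beta_l+\sup\E\big[\eta_l|\Sigma_A(g)|^a\big].
\]
By Proposition~\ref{prop:moments}, Lemma~\ref{lem:weighted} applies with $L=\infty$, $q=4$ and $\alpha=\gamma$, and its bound is then independent of $N$. Also, $b_l\le\beta_l^{1-1/a}e_l^{1/a}$ by H\"older's inequality. Therefore
\begin{equation}\label{eq:be}
\sum_{l\ge-1}e_l<\infty\qquad\text{and}\qquad b_l\le2^{-l(\gamma-d/2)}e_l.
\end{equation}
Write $\Delta_l=f_{l+1}-f_l$ and $r_\tau(j)=\E[f_\tau\,(f_\tau\circ S^j)]$.

\begin{prop}\label{prop:cov}
The following hold.
\begin{enumerate}[(i)]
\item For $\tau\in(l,l+1)$, the function $j\mapsto\partial_\tau r_\tau(j)$ vanishes outside $B_{2^{l+2}}$ and satisfies $\sum_j|\partial_\tau r_\tau(j)|\le4b_l$.
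\item The series $\sigma_f^2=\sum_jr_\infty(j)$ converges absolutely, $\sigma_f^2\ge0$, and $\sigma_{f_k}^2:=\sum_jr_k(j)$ tends to $\sigma_f^2$ as $k\to\infty$.
\item For integers $k\ge0$ and $k\le\tau\le\infty$, we have $\|\Sigma_A(f_\tau-f_k)\|_2^2\le4|A|\sum_{l\ge k}b_l$.
\item For the cubes $\Gamma_n$, we have $\big|n^{-d}\|\Sigma_{\Gamma_n}(f)\|_2^2-\sigma_f^2\big|\le C\max\{n^{d/2-\gamma},n^{-1}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $g\in\cC_{l+1}$, the number $\E[\Delta_l\,(g\circ S^j)]$ is zero unless $j\in B_{2^{l+2}}$. Grouping the sites $j$ according to its sign gives
\begin{equation}\label{eq:signs}
\sum_j\big|\E[\Delta_l\,(g\circ S^j)]\big|\le2b_l.
\end{equation}
Since $\partial_\tau r_\tau(j)=\E[\Delta_l\,(f_\tau\circ S^j)]+\E[\Delta_l\,(f_\tau\circ S^{-j})]$, this proves (i).

We have $r_{-1}=0$ and $r_\tau\to r_\infty$ pointwise. So (i) and~\eqref{eq:be} show that $r_\tau\to r_\infty$ in $\ell^1(\Z^d)$. This gives (ii), where non-negativity follows by taking large cubes in the identity
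\begin{equation}\label{eq:variance}
\frac{\|\Sigma_A(f_\tau)\|_2^2}{|A|}=\sum_jr_\tau(j)\frac{|A\cap(A-j)|}{|A|}.
\end{equation}

For $\tau\in(l,l+1)$ with $l\ge k$, the derivative of $\|\Sigma_A(f_\tau-f_k)\|_2^2$ is $2\E[\Sigma_A(\Delta_l)\Sigma_A(f_\tau-f_k)]$. By~\eqref{eq:signs} for $g=f_\tau$ and $g=f_k$, it is at most $4|A|b_l$. This proves (iii).

Finally, let $\vartheta=\min\{\gamma-d/2,1\}$. By~\eqref{eq:variance}, (i) and~\eqref{eq:be}, the left side of (iv) is at most
\[
\sum_j|r_\infty(j)|\min\{1,d\|j\|_\infty/n\}\le C\sum_lb_l\,(2^l/n)^{\vartheta}\le Cn^{-\vartheta}.\qedhere
\]
\end{proof}

\subsection{Central Limit Theorems}

We use the following classical fact. If $g$ is a bounded, mean-zero, local function of an iid field and $\sigma_g^2>0$, then $\{g\circ S^i\}$ satisfies the CLT along F\o lner sequences and the convergence to $\sigma_gW$. This is a special case of~\cite[Theorem~1, Proposition~2 and Theorem~2(i)]{EVW13}.

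\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
By Proposition~\ref{prop:class}, the preceding results apply to $f=v\circ\pi$. The claims about $\sigma_v^2=\sigma_f^2$ are in Proposition~\ref{prop:cov}(ii). If $\sigma_f^2>0$, then for large $k$ the local function $f_k$ satisfies the CLT with variance $\sigma_{f_k}^2$, and $\sigma_{f_k}^2\to\sigma_f^2$. By Proposition~\ref{prop:cov}(iii), $|\Gamma_n|^{-1/2}\|\Sigma_{\Gamma_n}(f-f_k)\|_2\to0$ as $k\to\infty$, uniformly in $n$. The CLT for $f$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FCLT}]
Suppose that $\|\Sigma_A(g)\|_q\le M|A|^{1/2}$ for all $A$, and let $w\colon\Z^d\to[0,1]$ have finite support. The inequalities of Minkowski and Jensen give
\begin{equation}\label{eq:layers}
\Big\|\sum_iw_i\,g\circ S^i\Big\|_q\le\int_0^1\|\Sigma_{\{w>z\}}(g)\|_q\diff z\le M\Big(\sum_iw_i\Big)^{1/2}.
\end{equation}
Take $q=2$ and $g=f-f_k$. As in the previous proof, the convergence of the finite-dimensional distributions passes from $f_k$ to $f$.

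Next, apply~\eqref{eq:layers} and Proposition~\ref{prop:moments} to $g=f$, with the weights coming from the sets $[0,nt]\setminus[0,nt']$ and $[0,nt']\setminus[0,nt]$. Each set has volume at most $dn^d\|t-t'\|_\infty$, so
\[
\E_\mu\big[|n^{-d/2}(W_{n,t}(v)-W_{n,t'}(v))|^q\big]\le C\|t-t'\|_\infty^{q/2}.
\]
Choose $q>2d$. As $W_{n,0}(v)=0$, the Kolmogorov--Chentsov criterion~\cite[Corollary~16.9]{Kal02} gives tightness.
\end{proof}

\subsection{Bounds for Characteristic Functions}

In this subsection and the next, $\gamma>d/2$ and $\sigma_f^2>0$. We need two inequalities of Esseen, see~\cite[Chapters~1 and~5]{Pet95}. If a real random variable $\xi$ has characteristic function $\varphi$, then for all $H,t_*,\nu>0$, with an absolute constant $C$,
\begin{align}
\sup_z\P(|\xi-z|\le H)&\le C\Big(H+\frac1{t_*}\Big)\int_{-t_*}^{t_*}|\varphi(t)|\diff t,\label{eq:Esseen1}\\
\sup_z\big|\P(\xi\le z)-\Phi(z/\sqrt\nu)\big|&\le C\int_0^{t_*}\big|\varphi(t)-e^{-\nu t^2/2}\big|\frac{\diff t}t+\frac C{t_*\sqrt\nu}.\label{eq:Esseen2}
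\end{align}

For $\tau\ge0$, let $m=m_\tau=2^{\lceil\tau\rceil}$ and $h_\tau=m_\tau^{d-\gamma}\ge1$. For a finite set $Q$ and $u\in\R$, define
\[
\rho_{\tau,Q}(u)=\big|\E\big[e^{\ii u\Sigma_A(f_\tau)}\mid\F_{Q^c}\big]\big|,\qquad\text{where }A\supseteq Q+B_m.
\]
The summands indexed outside $Q+B_m$ are $\F_{Q^c}$-measurable. Hence $\rho_{\tau,Q}(u)$ does not depend on the choice of $A$, and it is $\F_{Q+B_{2m}}$-measurable. Put
\[
\chi_\tau(u)=\E\big[\rho_{\tau,B_m}(u)^2\big]\in[0,1].
\]
Suppose that $A$ contains $K$ disjoint boxes $z_k+B_{3m}$, and let $Q=\bigcup_k(z_k+B_m)$ be the union of their \emph{cores}. Then $\rho_{\tau,Q}=\prod_k\rho_{\tau,z_k+B_m}$ is a product of independent factors, and depends only on the coordinates in the $K$ boxes. In particular,
\begin{equation}\label{eq:product}
\E[\rho_{\tau,Q}(u)]\le\chi_\tau(u)^{K/2}.
\end{equation}
Let $y^Q$ be obtained from $y$ by independently resampling the coordinates in $Q$, and write $\nabla_QF=F(y)-F(y^Q)$. Since $y$ and $y^Q$ are conditionally iid given $\F_{Q^c}$,
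\begin{equation}\label{eq:resample}
\E\big[\rho_{\tau,Q}(u)^2\big]=\E\big[\cos(u\nabla_Q\Sigma_A(f_\tau))\big].
\end{equation}
So $\chi_\tau$ is the characteristic function of the symmetric variable $D_\tau=\nabla_{B_m}\Sigma_{B_{2m}}(f_\tau)$.

\begin{lem}\label{lem:damping}
There are $c>0$, $u_0\in(0,1)$ and an integer $k_0\ge0$ such that
\[
\chi_\tau(u)\le\exp\big(-c\min\{1,u^2m_\tau^d\}\big)\qquad\text{for all }\tau\ge k_0\text{ and }|u|\le u_0/h_\tau.
\]
\end{lem}

\begin{proof}
We first show that $\E[D_\tau^2]\ge cm^d$ for large $\tau$. Fix an integer $k$ and let $\tau\to\infty$. The sum $\Sigma_{B_{m-2^k}}(f_k)$ is $\F_{B_m}$-measurable, so
\[
\|\nabla_{B_m}\Sigma_{B_{m-2^k}}(f_k)\|_2=(\sqrt2\,\sigma_{f_k}+o(1))|B_m|^{1/2}.
\]
The other non-zero terms of $\nabla_{B_m}\Sigma_{B_{2m}}(f_k)$ are indexed by $B_{m+2^k}\setminus B_{m-2^k}$. Their sum has $L^2$ norm $o(m^{d/2})$ by Proposition~\ref{prop:moments}. By Proposition~\ref{prop:cov}(iii), replacing $f_k$ with $f_\tau$ changes the norm by at most $4(|B_{2m}|\sum_{l\ge k}b_l)^{1/2}$. The lower bound follows by taking $k$ large.

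Proposition~\ref{prop:moments} also gives $\E[D_\tau^4]\le Cm^{2d}$. Since $\cos x\le1-x^2/2+x^4/24$, there are $c_1,c_2>0$ and $k_0$ such that
\begin{equation}\label{eq:small_u}
\chi_\tau(u)\le\exp(-c_1u^2m_\tau^d)\qquad\text{if }\tau\ge k_0\text{ and }u^2m_\tau^d\le c_2.
\end{equation}

It remains to treat $u^2m_\tau^d>c_2$ and $|u|\le u_0/h_\tau$, where we require $u_0^22^{k_0d}\le c_2$. Let $k$ be the largest integer with $u^22^{kd}\le c_2$. Then $k_0\le k<\tau$, and~\eqref{eq:small_u} gives $\chi_k(u)\le\exp(-c_1c_22^{-d})$. Let $Q=B_{2^k}\subseteq B_m$. By the conditional Jensen inequality and~\eqref{eq:resample},
\[
\chi_\tau(u)\le\E\big[\rho_{\tau,Q}(u)^2\big]\le\chi_k(u)+|u|\sum_{k\le l<\tau}\E\big|\nabla_Q\Sigma_{B_{2m}}(\Delta_l)\big|.
\]
For $l\ge k$, at most $C2^{ld}$ translates of $\Delta_l$ depend on the coordinates in $Q$, and $\E|\Delta_l|\le\beta_l$. So the last sum is at most $C\sum_{l<\tau}2^{ld}\beta_l\le Ch_\tau$. We obtain $\chi_\tau(u)\le\exp(-c_1c_22^{-d})+Cu_0$, which is less than one for small $u_0$.
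\end{proof}

The next lemma is a concentration bound in which the length of the interval is random.

\begin{lem}\label{lem:random}
Let $k\ge0$ and $J\ge4$ be integers, $K=2^{J-3}$, and $h\ge h_k$. Suppose that $A$ contains a translate $Q'$ of $B_{2^{k+J}}$. Let $V$ be a real function of the coordinates outside $Q'$ and of additional randomness independent of the field. Then
\[
\P\big(|\Sigma_A(f_k)-V|\le h+\Sigma_A(\eta_k)\big)\le C(h+|A|\beta_k)\int_{|u|\le u_0/h_k}\chi_k(u)^{K/2}\diff u,
\]
where $C$ depends only on $u_0$.
\end{lem}

\begin{proof}
We may centre $Q'$ at the origin. Let $A^+=\{i\in A:i_1\ge0\}$, $A^-=A\setminus A^+$, and $H^\pm=h+2\Sigma_{A^\pm}(\eta_k)$. Since $h+\Sigma_A(\eta_k)\le\max\{H^+,H^-\}$, it suffices to bound the two probabilities $\P(|\Sigma_A(f_k)-V|\le H^\pm)$.

The variable $H^+$ does not depend on the coordinates in $Q'\cap\{i_1<-2^k\}$. This set has width $(2^J-1)2^k\ge7K2^k$, so it contains $K$ disjoint translates of $B_{3\cdot2^k}$. Let $Q$ be the union of their cores. Conditioning on $\F_{Q^c}$ and on the additional randomness fixes $V$ and $H^+$. By~\eqref{eq:Esseen1} with $t_*=u_0/h_k$, the conditional probability is at most
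\[
CH^+\int_{|u|\le u_0/h_k}\rho_{k,Q}(u)\diff u.
\]
The two factors are independent, and $\E[H^+]\le h+2|A|\beta_k$. Now take expectations and use~\eqref{eq:product}. For $H^-$, argue in the same way with $Q'\cap\{i_1>2^k\}$.
\end{proof}

\begin{prop}\label{prop:integral}
Let $I_\tau=\int_{|u|\le u_0/h_\tau}\chi_\tau(u)\diff u$. Then $I_\tau\le Cm_\tau^{-d/2}$ for all $\tau\ge0$.
\end{prop}

\begin{proof}
Write $m=m_\tau$ and $h=h_\tau$. Since $\chi_\tau\ge0$,
\[
I_\tau\le C\int_\R e^{-h^2u^2/2}\chi_\tau(u)\diff u\le\frac Ch\,\E\big[e^{-D_\tau^2/(2h^2)}\big]\le\frac Ch\sup_z\P(|D_\tau-z|\le h).
\]
Let $J\ge4$, $K=2^{J-3}$ and $k=\lceil\tau\rceil-J$, and suppose that $k\ge k_0$. Put $A=B_{2m}$ and $V=z+\Sigma_A(f_\tau)(y^{B_m})$. By~\eqref{eq:closure}, the inequality $|D_\tau-z|\le h$ implies $|\Sigma_A(f_k)-V|\le h+\Sigma_A(\eta_k)$. Moreover,
\[
|A|\beta_k\le Cm^d2^{-\gamma k}\le C2^{Jd}h.
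\]
Apply Lemma~\ref{lem:random} with $Q'=B_m$, and then Lemma~\ref{lem:damping} on the range $|u|>2^{-kd/2}$. With constants independent of $J$, this gives
\[
I_\tau\le C2^{Jd}\int_{|u|\le u_0/h_k}\chi_k(u)^{K/2}\diff u\le C2^{Jd}\big(2^{-kd/2}+e^{-c(K/2-1)}I_k\big).
\]
In terms of $x_\tau=m_\tau^{d/2}I_\tau$, we have $x_\tau\le C2^{3Jd/2}(1+e^{-c(K/2-1)}x_k)$. Fix $J$ so large that the coefficient of $x_k$ is at most $1/2$. As $I_\tau\le2$, the numbers $x_\tau$ are bounded for $\lceil\tau\rceil<k_0+J$. By induction on $\lceil\tau\rceil$, they are bounded for all $\tau$.
\end{proof}

\subsection{Rates in the CLT}\label{subsec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
By Proposition~\ref{prop:cov}(iv), $\sigma_{v,n}\to\sigma_v$ and~\eqref{eq:rate_limit} follows from~\eqref{eq:rate_exact}. It is enough to prove~\eqref{eq:rate_exact} for large $n$. Set
\[
N=n^d,\qquad N_l=N2^{-ld},\qquad\eps=n^{d/2-\gamma}=N^{(1-a)/2},\qquad L=\lfloor\log_2n\rfloor-7.
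\]
Let $Z_\tau=\Sigma_{\Gamma_n}(f_\tau)$ and $\nu_\tau=\E[Z_\tau^2]/N$. By~\eqref{eq:variance} and Proposition~\ref{prop:cov}(i),
\begin{equation}\label{eq:nu}
|\partial_\tau\nu_\tau|\le4b_l\qquad\text{for }\tau\in(l,l+1).
\end{equation}

\smallskip\noindent\emph{Step 1: truncation.}
We have $|Z_\infty-Z_L|\le\Sigma_{\Gamma_n}(\eta_L)$. Lemma~\ref{lem:random} with $k=L$ and $J=4$, together with Proposition~\ref{prop:integral}, gives for every $z$
\[
|\P(Z_\infty\le z)-\P(Z_L\le z)|\le\P\big(|Z_L-z|\le\Sigma_{\Gamma_n}(\eta_L)\big)\le C(h_L+N\beta_L)I_L\le C\eps.
\]
Also, $|\nu_\infty-\nu_L|\le C\eps$ by~\eqref{eq:nu} and~\eqref{eq:be}. So it suffices to prove that
\begin{equation}\label{eq:goal}
\sup_z\big|\P(Z_L\le z\sqrt N)-\Phi(z/\sqrt{\nu_L})\big|\le C\eps.
\end{equation}

\smallskip\noindent\emph{Step 2: decay from distant boxes.}
Let $0<t\le u_0/\eps$ and $u=t/\sqrt N$. Let $k_0\le l<L$, $\tau\in[l,l+1]$ and $m=m_\tau$. Then $m\le n/128$ and $u\le u_0/h_\tau$.

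The cube $\Gamma_n$ contains a grid of $\lfloor n/(7m)\rfloor^d$ disjoint cubes of side $7m$, and a box $i+B_{5m}$ meets at most $3^d$ of them. Hence $\Gamma_n\setminus(i+B_{5m})$ contains $K\ge2+cN_l$ disjoint translates of $B_{3m}$. Let $Q$ be the union of their cores. A bounded $\F_{i+B_{5m}}$-measurable complex variable $\xi$ is $\F_{Q^c}$-measurable and independent of $\rho_{\tau,Q}(u)$. By~\eqref{eq:product} and Lemma~\ref{lem:damping}, there is $c_0\in(0,\sigma_f^2/4]$ such that for all such $\xi$
\begin{equation}\label{eq:decay}
\big|\E[\xi e^{\ii uZ_\tau}]\big|\le\E|\xi|\,\chi_\tau(u)^{K/2}\le\E|\xi|\,\chi_\tau(u)\exp\big(-c_0\min\{t^2,N_l\}\big).
\end{equation}

Having fixed $c_0$, choose an integer $k_1\ge k_0$ with $4\sum_{l\ge k_1}b_l\le c_0$. Take $n$ so large that $L>k_1$ and $\nu_\infty\ge3\sigma_f^2/4$. Then~\eqref{eq:nu} gives
\begin{equation}\label{eq:nu2}
|\nu_\tau-\nu_{\tau'}|\le c_0\quad\text{and}\quad\nu_\tau\ge2c_0\qquad\text{for all }\tau,\tau'\ge k_1.
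\end{equation}
From now on, $0<t\le t_*:=\min\{u_0,2^{-k_1d/2}\}/\eps$. In particular $t^2\le N_{k_1}$, because $\eps\ge N^{-1/2}$. Define
\[
\varphi_\tau(t)=\E[e^{\ii uZ_\tau}],\qquad\theta_\tau(t)=\varphi_\tau(t)-e^{-\nu_\tau t^2/2}.
\]

\smallskip\noindent\emph{Step 3: a local expansion.}
Take $U$ and $U'$ from~\eqref{eq:ZUU} with $g=f$ and $A=\Gamma_n$. Let $\Delta$ be bounded, centred and $\F_{i+B_m}$-measurable, and put
\[
\xi=\Delta\,(1-e^{-\ii uU}-\ii uU)+\ii u\,\big(\Delta U-\E[\Delta U]\big)(1-e^{-\ii uU'}).
\]
This variable is $\F_{i+B_{5m}}$-measurable. By independence, both $\Delta e^{\ii u(Z_\tau-U)}$ and $(\Delta U-\E[\Delta U])e^{\ii u(Z_\tau-U')}$ have mean zero, and $\E[\Delta U]=\E[\Delta Z_\tau]$. Expanding $\xi$, we find
\begin{equation}\label{eq:Stein}
\E[\Delta e^{\ii uZ_\tau}]=\ii u\,\E[\Delta Z_\tau]\,\varphi_\tau(t)+\E[\xi e^{\ii uZ_\tau}].
\end{equation}
Since $|1-e^{-\ii x}-\ii x|\le2|x|^a$ and $|1-e^{-\ii x}|\le2|x|^{a-1}$,
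\begin{equation}\label{eq:xi}
\E|\xi|\le Cu^a\Big(\E\big[|\Delta|(|U|^a+|U'|^a)\big]+\E|\Delta U|\,\E\big[|U'|^{a-1}\big]\Big).
\end{equation}

\smallskip\noindent\emph{Step 4: the first scale.}
Take $\tau=k_1$ and $\Delta=f_{k_1}\circ S^i$. Then $\Delta$, $U$ and $U'$ are bounded independently of $n$, so $\E|\xi|\le Cu^a$. Summing~\eqref{eq:Stein} over $i\in\Gamma_n$ and using~\eqref{eq:decay}, we obtain
\[
|\theta_{k_1}'(t)+\nu_{k_1}t\,\theta_{k_1}(t)|\le C\sqrt N\,u^ae^{-c_0t^2}=C\eps\,t^ae^{-c_0t^2}.
\]
As $\theta_{k_1}(0)=0$ and $\nu_{k_1}\ge2c_0$, it follows that
\begin{equation}\label{eq:base}
|\theta_{k_1}(t)|\le C\eps\int_0^te^{-\nu_{k_1}(t^2-z^2)/2}z^ae^{-c_0z^2}\diff z\le C\eps\,t^{a+1}e^{-c_0t^2}.
\end{equation}

\smallskip\noindent\emph{Step 5: scales with $N_l\ge t^2$.}
Let $k(t)$ be the least $k\in\{k_1,\dots,L\}$ such that $N_k<t^2$ or $k=L$. For $k_1\le l<k(t)$ and $\tau\in(l,l+1)$, take $\Delta=\Delta_l\circ S^i$. By~\eqref{eq:xi}, Proposition~\ref{prop:moments} and~\eqref{eq:be},
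\[
\E|\xi|\le Cu^a\big(e_l+b_l2^{ld(a-1)/2}\big)\le Cu^ae_l.
\]
We insert~\eqref{eq:Stein} into
\begin{equation}\label{eq:dphi}
\partial_\tau\varphi_\tau(t)=\ii u\sum_{i\in\Gamma_n}\E\big[(\Delta_l\circ S^i)e^{\ii uZ_\tau}\big].
\end{equation}
Since $2\E[\Sigma_{\Gamma_n}(\Delta_l)Z_\tau]=N\partial_\tau\nu_\tau$ and $Nu^{a+1}=\eps t^{a+1}$, the bound~\eqref{eq:decay} gives
\[
\Big|\partial_\tau\theta_\tau(t)+\frac{t^2}2(\partial_\tau\nu_\tau)\,\theta_\tau(t)\Big|\le C\eps\,e_l\,t^{a+1}e^{-c_0t^2}.
\]
Multiply by $e^{(\nu_\tau-\nu_{k(t)})t^2/2}$, which is at most $e^{c_0t^2/2}$ by~\eqref{eq:nu2}, and integrate from $k_1$ to $k(t)$. Together with~\eqref{eq:base} and $\sum_le_l<\infty$, this yields $|\theta_{k(t)}(t)|\le C\eps\,t^{a+1}e^{-c_0t^2/2}$. Hence
\begin{equation}\label{eq:low}
\int_0^{t_*}|\theta_{k(t)}(t)|\frac{\diff t}t\le C\eps.
\end{equation}

\smallskip\noindent\emph{Step 6: scales with $N_l<t^2$.}
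If $k(t)\le l<L$, then $N_l<t^2$. For $\tau\in(l,l+1)$ we now apply~\eqref{eq:decay} directly to~\eqref{eq:dphi}, and use~\eqref{eq:nu} and~\eqref{eq:nu2} for the Gaussian term. This gives
\[
|\partial_\tau\theta_\tau(t)|\le uN\beta_l\,\chi_\tau(u)e^{-c_0N_l}+2b_lt^2e^{-c_0t^2}.
\]
Note that $u\diff t/t=\diff u$. By Proposition~\ref{prop:integral} and~\eqref{eq:be},
\begin{align*}
\int_0^{t_*}\1\{k(t)\le l\}\,|\theta_{l+1}(t)-\theta_l(t)|\frac{\diff t}t&\le C\big(N\beta_l2^{-ld/2}+b_l\big)e^{-c_0N_l}\\
&\le C2^{-l(\gamma-d/2)}N_le^{-c_0N_l}\le C\eps N_l^{3/2}e^{-c_0N_l}.
\end{align*}
The numbers $N_l\ge1$ form a geometric progression, so the sum of these bounds over $l<L$ is at most $C\eps$. With~\eqref{eq:low}, we conclude that $\int_0^{t_*}|\theta_L(t)|\diff t/t\le C\eps$. Now~\eqref{eq:Esseen2} gives~\eqref{eq:goal}.
\end{proof}

\subsection{Optimality}

We add to a field of independent signs a sequence of small even functions of block sums. Perturbations of this kind give lower bounds for one-dimensional processes in~\cite[Section~3]{Jir26}. Here rare markers are used to share the cost of each perturbation between the coding and the observable.

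\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In case (i), fix $\gamma'\in(\gamma,d/2)$. Thus $\gamma<\gamma'<d$ in both cases.

\smallskip\noindent\emph{Step 1: the construction.}
Let $y_i=(\omega_i,\zeta_i)$ be iid and uniform on $\{-1,1\}\times\{0,1\}$. Order the sign configurations on $B_{2n}$ by increasing value of $|\sum_{i\in B_{2n}}\omega_i|$, breaking ties arbitrarily. Let $\kappa^{(n)}$ equal $1$ on the first half of the list and $-1$ on the second half.

Let $\ell_j=\min\{t\ge0:\zeta_{j+t\mathbf e}=1\}$, and let $Y$ be the invariant $G_\delta$ set of full measure on which all $\ell_j$ are finite. We have $\P(\ell_j=t)=2^{-t-1}$. For $i\ne j$, the events $\{\ell_i=t\}$ and $\{\ell_j=t\}$ are independent or disjoint, so
\begin{equation}\label{eq:pairs}
\P(\ell_i=\ell_j=t)\le\P(\ell_{\mathbf 0}=t)^2.
\end{equation}
For large $n$, define a local function $g^{(n)}$ as follows.
\begin{enumerate}[(A)]
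\item If $s\ge d$, let $g^{(n)}=n^{-\gamma'}\kappa^{(n)}$.
\item If $s<d\le p+1$, put $s'=\gamma'>s$ and $t_n=\lfloor s'\log_2n\rfloor$. Let $g^{(n)}=\1\{\ell_{\mathbf 0}=t_n\}\kappa^{(n)}$.
\item If $s<d$ and $p+1<d$, choose $s'\in(s,d)$ with $s'(p+1)/d<\gamma'$. Put $t_n=\lfloor s'\log_2n\rfloor$ and $r_n=\lceil2^{t_n/d}\rceil\le n$. Let $g^{(n)}=n^{-\gamma'}\kappa^{(n)}\circ S^j$, where $j$ is the lexicographically first site of $B_{r_n}$ with $\ell_j=t_n$. Let $g^{(n)}=0$ if there is no such site.
\end{enumerate}
Take $n_1$ large and $n_{k+1}\ge n_k^2$, and set
\[
f=\omega_{\mathbf 0}+\sum_{k\ge1}g^{(n_k)}.
\]

We check that $f=v\circ\pi$ with $v$ and $\pi$ as required. In (A), take $\pi$ to be the identity, $R=0$ and $v=f$. Here $p+1=\gamma$ and $\sum_jj^p\delta_j(g^{(n)})\le Cn^{\gamma-\gamma'}$, so $v$ is $p$-regular. In (B) and (C), let $X$ be the full shift over $\{-1,1\}\times\{0,1\}\times\{-1,0,1\}$, and put
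\[
(\pi y)_{\mathbf 0}=\Big(\omega_{\mathbf 0},\ \zeta_{\mathbf 0},\ \sum_k\1\{\ell_{\mathbf 0}=t_{n_k}\}\kappa^{(n_k)}\Big),\qquad R=\ell_{\mathbf 0}+\sum_k2n_k\1\{\ell_{\mathbf 0}=t_{n_k}\}.
\]
The numbers $t_{n_k}$ are distinct, $R$ is a coding radius, and $\E[R^s]\le C+C\sum_kn_k^{s-s'}<\infty$. In (B), $v$ is the sum of the first and third components at the origin, so it is local. In (C), for $n=n_k$, the site $j$ can be found from the second components of $\pi y$ in $B_{r_n+t_n}$, and $\kappa^{(n)}\circ S^j$ is the third component at $j$. This defines a local function on $X$ that contributes at most $Cn^{-\gamma'}r_n^{p+1}\le Cn^{s'(p+1)/d-\gamma'}$ to the regularity series of $v$. These bounds are summable along $\{n_k\}$, so $v$ is $p$-regular.

\smallskip\noindent\emph{Step 2: one scale.}
In all three cases,
\[
g^{(n)}=\|g^{(n)}\|_\infty\,\1_{E_n}\,\kappa^{(n)}\circ S^j,
\]
where the event $E_n$ and the site $j\in B_n$ are determined by $\zeta$. So $g^{(n)}$ is centred, and it is $\F_{B_{3n}}$-measurable. In (A), $\P(E_n)=1$. In (C), the expected number of admissible sites is at least one, so~\eqref{eq:pairs} and the second moment method give $\P(E_n)\ge1/2$. Therefore $a_n=\E|g^{(n)}|$ lies in $[n^{-\gamma'}/2,n^{-\gamma'}]$ in every case.

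The covariance of $g^{(n)}$ and $g^{(n)}\circ S^i$ vanishes for $i\notin B_{6n}$. Its modulus is at most $4a_n^2$ for $i\ne\mathbf 0$, where in (B) we use~\eqref{eq:pairs}, and it equals $a_n^2/\P(E_n)\le Cn^da_n^2$ for $i=\mathbf 0$. Hence
\begin{equation}\label{eq:block}
\|\Sigma_A(g^{(n)})\|_2\le Cn^{d/2}a_n|A|^{1/2}\qquad\text{for all }A.
\end{equation}
Define
\[
F_n=\frac{\Sigma_{\Gamma_n}(g^{(n)})}{n^da_n},\qquad G_n=n^{-d/2}\sum_{i\in\Gamma_n}\omega_i,\qquad\Psi(x)=\int_0^xe^{-z^2/2}\diff z.
\]
We claim that, for some $c_*>0$,
\begin{equation}\label{eq:F}
\|F_n\|_2\le C,\qquad\P(|F_n|>2)\to0,\qquad\E[\Psi'(G_n)F_n]\to c_*.
\end{equation}
The first claim is a case of~\eqref{eq:block}. For the second, note that $|F_n|\le\Sigma_{\Gamma_n}(\1_{E_n})/(n^d\P(E_n))$. The right side is at most $2$ in (A) and (C). In (B) it has mean one, and variance at most $2n^{\gamma'-d}$ by~\eqref{eq:pairs}.

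For the third claim, conditioning on $\zeta$ shows that $\E[\Psi'(G_n)F_n]$ is a convex combination of the numbers $\E[\Psi'(G_n)\,\kappa^{(n)}\circ S^j]$ with $j\in\Gamma_n+B_n$. For these $j$ we have $\Gamma_n\subseteq j+B_{2n}$. So the joint law of $G_n$ and $G_n'=|B_{2n}|^{-1/2}\sum_{i\in j+B_{2n}}\omega_i$ does not depend on $j$. It converges to that of standard Gaussians $(G,G')$ with correlation $2^{-d}$. If $z_0$ is the median of $|G'|$, then $\kappa^{(n)}\circ S^j=\sign(z_0-|G_n'|)$ with probability tending to one, uniformly in $j$. The limit is therefore
\[
c_*=\E\big[e^{-G^2/2}\sign(z_0-|G'|)\big].
\]
It is positive, because $\E[e^{-G^2/2}\mid G']$ is a strictly decreasing function of $|G'|$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $\eps_k=n_k^{d/2}a_{n_k}$, which is of order $n_k^{d/2-\gamma'}$. Separating the scales below and above $n_k$, we write
\[
V_k:=n_k^{-d/2}\Sigma_{\Gamma_{n_k}}(f)=G_{n_k}+V_k^-+\eps_kF_{n_k}+V_k^+.
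\]
By~\eqref{eq:block} and the growth of $\{n_k\}$,
\[
\|V_k^-\|_2\le C\sum_{j<k}\eps_j,\qquad\E|V_k^+|\le n_k^{d/2}\sum_{j>k}a_{n_j}=o(\eps_k).
\]

In case (i), $\eps_k\to\infty$ and $\sum_{j<k}\eps_j=o(\eps_k)$. So $V_k/\eps_k-F_{n_k}\to0$ in probability. By~\eqref{eq:F}, a subsequence of $V_k/\eps_k$ converges to a law on $[-2,2]$ with mean zero and first absolute moment at least $c_*$. This law is neither degenerate nor normal. The convergence of types theorem then excludes a normal limit under any affine normalisation.

In case (ii), $\sum_j\eps_j$ is as small as we wish once $n_1$ is large. By~\eqref{eq:block}, $f$ and all partial sums of its defining series then have positive asymptotic variance. Since $\Psi'$ and $\Psi''$ are bounded, Taylor's formula and~\eqref{eq:F} give, for large $k$,
\[
\E[\Psi(V_k)]-\E[\Psi(G_{n_k}+V_k^-)]\ge\eps_k\Big(c_*-C\sum_j\eps_j-o(1)\Big)\ge\frac{c_*\eps_k}2.
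\]
The function $\Psi$ is odd and has total variation $\sqrt{2\pi}$. So, for every real random variable $V$,
\begin{equation}\label{eq:test}
|\E[\Psi(V)]|\le\sqrt{2\pi}\,\inf_{\sigma>0}\sup_z|\P(V\le z)-\Phi(z/\sigma)|.
\end{equation}
Now $G_{n_k}+V_k^-$ is the normalised sum of the local function $\omega_{\mathbf 0}+\sum_{j<k}g^{(n_j)}$. By~\eqref{eq:test} and Theorem~\ref{thm:rates} for the identity coding, $|\E[\Psi(G_{n_k}+V_k^-)]|\le C_kn_k^{-d/2}$, where $C_k$ depends only on $n_1,\dots,n_{k-1}$. As $\gamma'<d$, we can choose the $n_k$ inductively so that this is $o(\eps_k)$. Then $\E[\Psi(V_k)]\ge c_*\eps_k/4$ for large $k$, and~\eqref{eq:test} gives $\inf_{\sigma>0}\cK_{n_k}(\sigma)\ge cn_k^{d/2-\gamma'}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS99} J.~van den Berg and J.~E. Steif. On the existence and nonexistence of finitary codings for a class of random fields. \emph{Ann. Probab.}, 27:1501--1522, 1999.

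\bibitem{Bol82} E.~Bolthausen. On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.}, 10:1047--1050, 1982.

\bibitem{BKP26} R.~Brice\~no, Z.~Kosloff, and N.~Paviato. Central limit theorems for finitary factors of iid processes. arXiv:2609.35332, 2026.

\bibitem{CGT26} J.-R. Chazottes, S.~Gallo, and D.~Y. Takahashi. Finitary coding and Gaussian concentration for random fields. arXiv:2602.14618, 2026.

\bibitem{CS04} L.~H.~Y. Chen and Q.-M. Shao. Normal approximation under local dependence. \emph{Ann. Probab.}, 32:1985--2028, 2004.

\bibitem{CDM25} C.~Cuny, J.~Dedecker, and F.~Merlev\`ede. On the weak invariance principle for random fields with commuting filtrations under $\mathbb L^1$-projective criteria. arXiv:2503.20380, 2025.

\bibitem{Ded98} J.~Dedecker. A central limit theorem for stationary random fields. \emph{Probab. Theory Related Fields}, 110:397--426, 1998.

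\bibitem{DK79} M.~Denker and M.~Keane. Almost topological dynamical systems. \emph{Israel J. Math.}, 34:139--160, 1979.

\bibitem{DK80} M.~Denker and M.~Keane. Finitary codes and the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete}, 52:321--331, 1980.

\bibitem{EVW13} M.~El Machkouri, D.~Voln\'y, and W.~B. Wu. A central limit theorem for stationary random fields. \emph{Stochastic Process. Appl.}, 123:1--14, 2013.

\bibitem{Fai26} C.~Faipeur. Factor of i.i.d.\ with polynomial tails for the long-range Ising model. arXiv:2609.18758, 2026.

\bibitem{Gab25} U.~Gabor. Moments of finitary factor maps between Bernoulli processes. arXiv:2509.06018, 2025.

\bibitem{Gir} D.~Giraudo. Convergence rates in the central limit theorem for weighted sums of Bernoulli random fields. arXiv:1703.07281, 2017.

\bibitem{HS22} M.~Harel and Y.~Spinka. Finitary codings for the random-cluster model and other infinite-range monotone models. \emph{Electron. J. Probab.}, 27, 2022.

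\bibitem{HP11} N.~Harvey and Y.~Peres. An invariant of finitary codes with finite expected square root coding length. \emph{Ergodic Theory Dynam. Systems}, 31:77--90, 2011.

\bibitem{Jir16} M.~Jirak. Berry--Esseen theorems under weak dependence. \emph{Ann. Probab.}, 44:2024--2063, 2016.

\bibitem{Jir26} M.~Jirak. Optimal nonuniform Berry--Esseen bound with sharp weak dependence. arXiv:2612.00524, 2026.

\bibitem{Kal02} O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem{Pet95} V.~V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.

\bibitem{Sim80} B.~Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.}, 77:111--126, 1980.

\bibitem{Spi20} Y.~Spinka. Finitary codings for spatial mixing Markov random fields. \emph{Ann. Probab.}, 48:1557--1591, 2020.

\bibitem{Ste72} C.~Stein. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~2, pages 583--602, 1972.

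\bibitem{Tik80} A.~N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.}, 25:790--809, 1980.

\end{thebibliography}
\end{document}
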